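\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short proof of affineness in higher Zariski geometry}
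\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chedalavada proved that quasicompactness and quasiseparatedness characterize the affine objects among rigid $2$-schemes. We give a short proof modelled on the elementary affineness test for ordinary schemes, with objects in the role of functions. Every quasicompact open subset is the vanishing locus of a global object, and the sections over this locus are obtained by killing that object. Beyond the description of affine $2$-schemes, the argument uses Verdier's fractions, Thomason's $x\oplus\Sigma x$ trick, and the exactness of sequential colimits.
\end{abstract}

\subjclass[2020]{14A20, 18F99, 18G80}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Affineness in classical algebraic geometry}
Let $X$ be a quasicompact and quasiseparated (qcqs) scheme with ring of functions $R$. For $f\in R$, the ring of functions on the open set $X_f$ where $f$ is invertible is $R[f^{-1}]$. The reason is that $R$ is a finite limit of rings of functions on affine opens, while inverting $f$ is a sequential colimit. It follows that $X$ is affine as soon as there are $f_1,\dots,f_m\in R$ such that
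\begin{enumerate}
\item[(i)] the opens $X_{f_i}$ are affine and cover $X$, and
\item[(ii)] the $f_i$ generate the unit ideal;
\end{enumerate}
see \cite[Exercises II.2.16 and II.2.17]{Har}. Both conditions are restrictive. The projective line has too few functions for (i). On the punctured plane the two coordinates satisfy (i) but not (ii).

\subsection{Affineness in higher Zariski geometry}
Aoki, Barthel, Chedalavada, Schlank and Stevenson \cite{HZG} developed a version of Zariski geometry in which rings are replaced by \emph{$2$-rings}, that is, by small idempotent-complete stably symmetric monoidal $\infty$-categories. A $2$-ring $\cK$ has a spectrum $\Spec\cK$, which is its Balmer spectrum together with a sheaf of $2$-rings. Call $\cK$ \emph{rigid} if all its objects are dualizable. A \emph{rigid $2$-scheme} is a locally $2$-ringed space covered by spectra of rigid $2$-rings. Our purpose is to give a simpler proof of the main theorem of \cite{Che}.

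\begin{ThmAlpha}[Chedalavada]\label{thmA}
For a rigid $2$-scheme $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is affine, that is, equivalent to the spectrum of a $2$-ring;
\item $X$ is qcqs.
\end{enumerate}
\end{ThmAlpha}

We show that the classical test applies, and that for $2$-rings its hypotheses always hold. A function $f$ is replaced by a global object $a$, the open $X_f$ by the locus $X_a$ where $a$ vanishes, and $R[f^{-1}]$ by the Karoubi quotient $\cK/a$. Morphisms in $\cK/a$ are again computed by a sequential colimit. Condition (i) can be met because objects extend from any quasicompact open after adding shifted copies of themselves. Condition (ii) becomes $a_1\otimes\dots\otimes a_m\simeq0$, which can be checked locally and therefore follows from (i).

\subsection{Earlier work}
The only previous proof we know is that of \cite[\S4]{Che}. It shows that a union of two affine opens is affine, by means of a base change theorem for Karoubi quotients. We use neither statement; Remark~\ref{rem:differences} compares the two proofs.

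The individual devices below are old. The $x\oplus\Sigma x$ trick is due to Thomason \cite[\S5.2]{TT}, and its abstract form to Neeman \cite{Nee92}. It also appears in \cite{Che}, and the direct proof we give is folklore. Extending objects one chart at a time is the method of \cite{TT}, \cite[\S2]{Nee96} and \cite[\S3]{BvdB}, and Lemma~\ref{lem:principal} is the analogue of \cite[Lemma 3.4]{Tho}. The sequence in Lemma~\ref{lem:leftexact} comes from the dual of the Adams tower of $a^\vee\otimes a$. It is a standard model for finite localization; see \cite[\S\S2--3]{MNN}, and \cite{Bal18} for its use in tensor-triangular geometry. What is new here is the reduction of Theorem~\ref{thmA} to the classical test by these means.

\subsection{Overview}
Section~\ref{sec:recollections} states the facts we import. Section~\ref{sec:quotients} proves two lemmas on the quotient of a $2$-ring by one object. Theorem~\ref{thmA} is proved in Section~\ref{sec:affineness}. No result of \cite{Che} is used.

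\subsection{Conventions}
We write $\hom_{\cK}(x,y)$ for the mapping spectrum and $[x,y]_{\cK}$ for its $\pi_0$. An object and its image under a map of $2$-rings often share a name. As in \cite{Che}, a \emph{space} is a $0$-localic $\infty$-topos and its \emph{opens} are the $(-1)$-truncated objects. Nothing is lost by thinking of a topological space.

\section{Recollections on 2-Rings and Their Spectra}\label{sec:recollections}

\subsection{Limits and quotients}

\begin{recollection}\label{rec:limits}
Limits of $2$-rings are formed on underlying $\infty$-categories. Thus mapping spectra in a limit are limits of mapping spectra. If $\cO$ is a sheaf of $2$-rings, then objects of $\cO(V)$ and $\cO(W)$ with equivalent restrictions to $V\cap W$ glue to an object of $\cO(V\cup W)$. An object of a limit is dualizable if all its components are \cite[Proposition 4.6.1.11]{HA}.
\end{recollection}

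\begin{recollection}\label{rec:quotients}
For an object $a$ of a $2$-ring $\cK$, let $\langle a\rangle$ be the thick subcategory generated by the objects $a\otimes t$ with $t\in\cK$. The \emph{Karoubi quotient} $q\colon\cK\to\cK/a$ is the initial map of $2$-rings sending $a$ to zero. Its homotopy category is the idempotent completion of the Verdier quotient of the homotopy category of $\cK$ by $\langle a\rangle$; see \cite[\S5]{BGT} and \cite[\S2]{HZG}. So every object of $\cK/a$ is a summand of some $q(y)$, and morphisms are fractions \cite[II.2]{Ver}:
\begin{equation}\label{eq:fractions}
[qx,qy]_{\cK/a}\cong\colim_{x'\to x}\,[x',y]_{\cK}.
\end{equation}
This filtered colimit runs over the maps $x'\to x$ in the homotopy category whose cofiber lies in $\langle a\rangle$.
\end{recollection}

\subsection{Affine 2-schemes}

\begin{recollection}[{\cite[\S\S2--3]{Bal05}}]\label{rec:balmer}
The Balmer spectrum $\Spc\cK$ is a spectral space. Its quasicompact opens are the sets $U(a)=\{\mathcal{P}\mid a\in\mathcal{P}\}$ for $a\in\cK$, and
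\[
U(0)=\Spc\cK,\quad U(\Sigma a)=U(a),\quad U(a\oplus b)=U(a)\cap U(b),\quad U(a\otimes b)=U(a)\cup U(b).
\]
A map $F\colon\cK\to\cL$ induces a map $\Spc\cL\to\Spc\cK$, under which the preimage of $U(a)$ is $U(Fa)$. The map $\Spc(\cK/a)\to\Spc\cK$ is a homeomorphism onto $U(a)$.
\end{recollection}

\begin{recollection}[{\cite[Corollary B, Theorems C and D]{HZG}}]\label{rec:spec}
The functor $\Spec$, from the opposite of $2$-rings to locally $2$-ringed spaces, is right adjoint to global sections. The space underlying $\Spec\cK$ is $\Spc\cK$, naturally in $\cK$. If $\cK$ is rigid, then the canonical map $\cK\to\cO_{\Spec\cK}(U(a))$ identifies its target with $\cK/a$, for every $a\in\cK$. In particular $\cK$ is the $2$-ring of global sections.
\end{recollection}

These facts have the following standard consequence.

\begin{lemma}\label{lem:open}
If $\cK$ is rigid, then so is $\cK/a$, and $\Spec(\cK/a)\to\Spec\cK$ is an equivalence onto the open subspace $U(a)$.
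\end{lemma}

\begin{proof}
Each object of $\cK/a$ is a summand of a dualizable object, hence dualizable. The map is a homeomorphism onto $U(a)$. On a quasicompact open $U(a\oplus b)\subseteq U(a)$, the map of structure sheaves is $\cK/(a\oplus b)\to(\cK/a)/b$, and these have the same universal property under $\cK$. Sheaves on a spectral space are determined by their values on quasicompact opens \cite[Proposition 1.1.4.4]{SAG}.
\end{proof}

\subsection{Rigid 2-schemes}

\begin{definition}
Let $(X,\cO)$ be a locally $2$-ringed space. A \emph{chart} is an open subspace equivalent to the spectrum of a rigid $2$-ring, and $X$ is a \emph{rigid $2$-scheme} if it is covered by charts. It is \emph{qcqs} if it is quasicompact and any two quasicompact opens have quasicompact intersection.\footnote{In \cite{Che} this condition is phrased as coherence of the $\infty$-topos. Coherence implies our condition, and it holds for sheaves on a spectral space. So Theorem~\ref{thm:affineness} gives the criterion in either formulation.}
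\end{definition}

For a chart $V$, the unit $V\to\Spec\cO(V)$ is an equivalence by Recollection~\ref{rec:spec}, and we treat it as an identification. Every quasicompact open of $V$ is $U(b)$ for some $b\in\cO(V)$. It is again a chart, with sections $\cO(V)/b$.

\begin{notation}
Let $\phi\colon X\to\Spec\cO(X)$ be the unit. For $a\in\cO(X)$ put $X_a=\phi^{-1}U(a)$. By naturality, the restriction of $\phi$ to an open $W$ is the composite $W\to\Spec\cO(W)\to\Spec\cO(X)$. Hence
\begin{equation}\label{eq:locus}
W\subseteq X_a\ \text{ if } a|_W\simeq0,\qquad\text{and}\qquad X_a\cap V=U(a|_V)\ \text{ for every chart }V.
\end{equation}
\end{notation}

\section{Preliminaries on Karoubi Quotients}\label{sec:quotients}

We need one fact about the objects of $\cK/a$ and one about its morphisms.

\begin{lemma}[Thomason's trick]\label{lem:double}
For every $x\in\cK/a$, the object $x\oplus\Sigma x$ lies in the essential image of $q\colon\cK\to\cK/a$.
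\end{lemma}

\begin{proof}
Write $x\oplus x'\simeq q(y)$. The endomorphism $0\oplus\mathrm{id}_{x'}$ of $q(y)$ has cofiber $x\oplus\Sigma x$. By \eqref{eq:fractions} it has the form $q(f)\circ q(t)^{-1}$, so its cofiber is also $q(\cofib f)$.
\end{proof}

\begin{lemma}\label{lem:leftexact}
Let $\cK=\lim_i\cK_i$ be a finite limit of $2$-rings and let $a\in\cK$ be dualizable. Then the canonical functor $\cK/a\to\lim_i(\cK_i/a)$ is fully faithful.
\end{lemma}

\begin{proof}
Define $s$ by the cofiber sequence
\[
a^\vee\otimes a\xrightarrow{\ \mathrm{ev}\ }\unit\xrightarrow{\ s\ }c.
\]
The triangle identity gives $a\otimes\mathrm{ev}$ a section, so $s\otimes a$ is null. Fix $x,y\in\cK$ and put $y_n=c^{\otimes n}\otimes y$, with transition maps $s\otimes y_n\colon y_n\to y_{n+1}$. For a $2$-ring $\cL$ under $\cK$, set
\[
T(\cL)=\colim_n\,\hom_{\cL}(x,y_n).
\]
The functor $T$ has three properties.

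\smallskip
(1) \emph{It preserves finite limits}, because sequential colimits of spectra do.

(2) \emph{If $a\simeq0$ in $\cL$, then $T(\cL)\simeq\hom_{\cL}(x,y)$}, because $s$ is then invertible in $\cL$.

(3) \emph{The map $T(\cL)\to T(\cL/a)$ is an equivalence.} To see this, consider the cohomological functor $H(z)=\colim_n[z,y_n]_{\cL}$ of $z\in\cL$. Every map $f\colon z\to y_n$ satisfies
\[
(s\otimes y_n)\circ f=(c\otimes f)\circ(s\otimes z),
\]
and the right side is zero when $z=a\otimes t$. So $H$ vanishes on all objects $a\otimes t$, and hence on $\langle a\rangle\subseteq\cL$. It therefore inverts every map $x'\to x$ with cofiber in $\langle a\rangle$. Using \eqref{eq:fractions} and exchanging two colimits, we get
\[
\pi_0T(\cL/a)\cong\colim_n\,\colim_{x'\to x}\,[x',y_n]_{\cL}\cong\colim_{x'\to x}H(x')\cong H(x)=\pi_0T(\cL).
\]
Replacing $x$ by its shifts gives the other homotopy groups.

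\smallskip
Let $\cM=\lim_i(\cK_i/a)$. By (3), the map $T(\cK)\to T(\cK/a)$ is an equivalence. By (1) and (3), so is $T(\cK)\to T(\cM)$. Hence $T(\cK/a)\to T(\cM)$ is an equivalence, and by (2) this is the map $\hom_{\cK/a}(x,y)\to\hom_{\cM}(x,y)$. The lemma follows, as every object of $\cK/a$ is a summand of one coming from $\cK$.
\end{proof}

\section{The Affineness Criterion}\label{sec:affineness}

We now prove Theorem~\ref{thmA} in the following form.

\begin{theorem}\label{thm:affineness}
Every affine $2$-scheme is qcqs. Conversely, if $X$ is a qcqs rigid $2$-scheme, then $\phi\colon X\to\Spec\cO(X)$ is an equivalence.
\end{theorem}

The first assertion holds because Balmer spectra are spectral spaces. For the second, fix a qcqs rigid $2$-scheme $X$ and a cover by charts $V_1,\dots,V_m$, and put $\cK=\cO(X)$. For $\emptyset\neq S\subseteq\{1,\dots,m\}$, the intersection $V_S=\bigcap_{i\in S}V_i$ is a quasicompact open of a chart, hence a chart. For every open $W$, the sheaf condition gives a finite limit
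\begin{equation}\label{eq:cech}
\cO(W)\simeq\lim_S\,\cO(W\cap V_S).
\end{equation}
Taking $W=X$ shows that $\cK$ is rigid, by Recollection~\ref{rec:limits}.

\subsection{Global objects}
Put $e=(\unit\oplus\Sigma\unit)^{\otimes m}$. Thus $e\otimes x$ is a finite sum of shifts of $x$, with $x$ itself among the summands.

\begin{lemma}\label{lem:extend}
If $W\subseteq X$ is a quasicompact open and $x\in\cO(W)$, then $e\otimes x$ extends to $X$.
\end{lemma}

\begin{proof}
Let $V$ be a chart. Since $W\cap V$ is quasicompact, $\cO(W\cap V)\simeq\cO(V)/b$ for some $b$. By Lemma~\ref{lem:double}, the restriction of $x\oplus\Sigma x$ to $W\cap V$ extends to $V$. Gluing extends $x\oplus\Sigma x$ to the quasicompact open $W\cup V$. Repeat this for $V=V_1,\dots,V_m$ in turn.
\end{proof}

\begin{lemma}\label{lem:principal}
Every quasicompact open $W\subseteq X$ equals $X_a$ for some $a\in\cK$.
\end{lemma}

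\begin{proof}
For each $i$, choose $b_i\in\cO(V_i)$ with $U(b_i)=W\cap V_i$. As $b_i$ restricts to zero on $W\cap V_i$, it glues with $0\in\cO(W)$ to an object on $W\cup V_i$. Lemma~\ref{lem:extend} then gives $d_i\in\cK$ with $d_i|_W\simeq0$ and $d_i|_{V_i}\simeq e\otimes b_i$. By \eqref{eq:locus},
\[
W\subseteq X_{d_i}\qquad\text{and}\qquad X_{d_i}\cap V_i=U(e\otimes b_i)=U(b_i)\subseteq W.
\]
Since the $V_i$ cover $X$, the object $a=\bigoplus_i d_i$ satisfies $X_a=\bigcap_iX_{d_i}=W$.
\end{proof}

\subsection{The main result}

\begin{proposition}\label{prop:sections}
For every $a\in\cK$, restriction induces an equivalence $\cK/a\simeq\cO(X_a)$.
\end{proposition}

\begin{proof}
By \eqref{eq:locus}, restriction identifies $\cO(X_a\cap V_S)$ with $\cO(V_S)/a$. So \eqref{eq:cech} gives $\cO(X_a)\simeq\lim_S(\cO(V_S)/a)$, and Lemma~\ref{lem:leftexact} shows that $\cK/a\to\cO(X_a)$ is fully faithful. The open $X_a=\bigcup_iU(a|_{V_i})$ is quasicompact, so by Lemma~\ref{lem:extend} every object of $\cO(X_a)$ is a summand of an object in the image. As $\cK/a$ is idempotent-complete, the functor is an equivalence.
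\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affineness}]
By Lemma~\ref{lem:principal}, choose $a_i\in\cK$ with $\phi^{-1}U(a_i)=X_{a_i}=V_i$. By Proposition~\ref{prop:sections}, the restriction of $\phi$ to $V_i$ is the composite
\[
V_i\simeq\Spec\cO(V_i)\simeq\Spec(\cK/a_i)\longrightarrow\Spec\cK,
\]
which is an equivalence onto $U(a_i)$ by Lemma~\ref{lem:open}. The object $a_1\otimes\dots\otimes a_m$ restricts to zero on every $V_i$, so it is zero. Therefore
\[
U(a_1)\cup\dots\cup U(a_m)=U(a_1\otimes\dots\otimes a_m)=U(0)=\Spc\cK.
\]
Thus $\phi$ is an equivalence over each member of an open cover of its target, and so is an equivalence.
\end{proof}

\begin{remark}\label{rem:differences}
The proof in \cite[\S4]{Che} proceeds by induction on the number of charts. Its key step is that a pullback of a Karoubi quotient is a Karoubi quotient, a variant of \cite[Proposition A.1.18]{CDH}. Chedalavada derives this from oriented fiber products \cite{LT}, the formula for mapping spaces in a Verdier quotient \cite[Theorem I.3.3]{NS}, a second isomorphism theorem for stable $\infty$-categories, and the Neeman--Thomason extension theorem. He then compares two pushouts of structured $\infty$-topoi along \'etale maps.

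Our proof shares with his the description of affine $2$-schemes and the $x\oplus\Sigma x$ trick, and omits the other steps. The saving comes from using duals a second time. Besides providing the structure sheaf of a chart, they provide the single map $s\colon\unit\to c$, which computes the quotient by $a$ on all charts at once. Full faithfulness then follows from exactness of one sequential colimit, and only objects have to be glued by hand. The base change theorem of \cite{Che} holds without duals and for arbitrary ideals, and we do not recover it in that generality.
\end{remark}

\end{document}
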